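\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{remark}[1][Remark]{\par\smallskip\noindent\emph{#1.} }{\par\smallskip}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qh}{\operatorname{qh}}
\newcommand{\step}[1]{\par\smallskip\emph{#1}}

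\title[Finite type maps onto hyperbolic surfaces]{Finite type and Ahlfors islands maps\\ onto hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30D05 (primary), 30F45, 30C85, 37F10 (secondary)}

\begin{document}

\begin{abstract}
Let $W$ be a proper subdomain of a compact Riemann surface. We prove that, if the complement of $W$ has lower dimension greater than one, then $W$ is a branched cover of every compact hyperbolic Riemann surface, with finitely many branch values. The threshold one is sharp, and for uniform domains the condition is necessary as well as sufficient. We also find a domain with uniformly perfect boundary that has no finite type map, and no Ahlfors islands map, to any compact hyperbolic surface. This answers a question of Bishop and Rempe. As an application of the main theorem, we obtain Ahlfors islands maps with wandering domains in genus at least two, for which both the domain of definition and the limit set are prescribed.
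\end{abstract}

\maketitle

\section{Introduction}

Epstein \cite{E} showed that much of the theory of Fatou and Julia survives for holomorphic maps $g\colon W\to X$ that are defined only on an open subset $W$ of a compact Riemann surface $X$. His \emph{finite type maps} are coverings away from finitely many singular values, and they obey Sullivan's theorem on wandering domains. They belong to the wider class of \emph{Ahlfors islands maps}, which plays the role of the class of all meromorphic functions. (The definitions are recalled in Section~\ref{sec:def}; see also \cite{R}.) Both notions still make sense when $W$ lies in a second compact surface. Throughout the article, $Y$ is a compact Riemann surface, $W\subsetneq Y$ is a domain, and
\[ E:=Y\setminus W. \]

A basic question about these classes is which domains carry them. If $X$ has genus at most one, then every $W$ carries an Ahlfors islands map, by a theorem of Rempe and Rippon \cite{RR}. Bishop and Rempe \cite{BR} later proved that every open Riemann surface has a finite type map onto the sphere.

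Both papers raise the question for hyperbolic $X$ and leave it open. Here some restriction on $W$ is needed. Sets of logarithmic capacity zero are removable for maps into $X$ by a theorem of Nishino \cite{N}, and so are certain sets of positive capacity \cite{J}; compare also \cite{S}. Bishop and Rempe note that a finite type map can exist only if $\partial W$ is uniformly perfect, and they ask whether this is enough. In the other direction, the constructions of \cite{RR} and \cite[Section~16]{B} do give maps into every $X$, but the domain is an output of the construction and cannot be prescribed.

We show that the problem has a critical dimension, which is equal to one. Write $\Hm^s_\infty$ for $s$-dimensional Hausdorff content. We call $E$ \emph{$s$-thick} if there is $c>0$ such that
\[ \Hm^s_\infty(E\cap B(p,r))\ge c\,r^s\qquad\text{for all } p\in E \text{ and } 0<r\le 1. \]
The supremum of these $s$ is the \emph{lower dimension} $\dim_L E$; see \cite{KLV}.

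\begin{thm}[Branched coverings of hyperbolic surfaces]\label{thm:main}
Suppose that $\dim_L E>1$. Then there is $\tau_0>0$, depending only on $W$, with the following property. Let $X$ be any compact hyperbolic Riemann surface, and let $S\subset X$ be any finite set that is $\tau_0$-dense in the hyperbolic metric.

Then there is a null-homotopic holomorphic branched covering $g\colon W\to X$ whose critical points are simple and whose critical values lie in $S$. In particular, $g$ is a finite type map and an Ahlfors islands map.
\end{thm}

\begin{remark}[Remark 1]
Nothing is assumed about the connectivity of $W$. For instance, $E$ may be a Cantor set of zero area. Taking $Y=X$ gives finite type dynamical systems with a prescribed domain on every compact surface of genus at least two.
\end{remark}
\begin{remark}[Remark 2]
The theorem applies to the interior of any compact bordered surface, viewed inside its double. For these surfaces, Bishop and Rempe conjecture that there are finite type maps of a more special kind, arising from coverings of the disc with two branch values. Our method does not address this stronger statement.
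\end{remark}

The number one cannot be lowered. Recall that the \emph{systole} of $X$ is the length of its shortest closed geodesic, and that there are compact hyperbolic surfaces of arbitrarily large systole.

\begin{thm}[Thin complements]\label{thm:thin}
For every $s\in(0,1)$ there is a number $L(s)$ with the following property. Let $X$ be a compact hyperbolic surface of systole greater than $L(s)$, and let $g\colon W\to X$ be holomorphic.
\begin{enumerate}
\item If $B\subset Y$ is open and $\Hm^s_\infty(E\cap B)=0$, then $g$ extends holomorphically to $W\cup B$.
\item If $g$ is of finite type, then $E$ is $s$-thick.
\end{enumerate}
In particular, if $W$ has finite type maps onto all compact hyperbolic surfaces, then $\dim_L E\ge1$.
\end{thm}

The sphere minus a segment is simply connected, so it covers every hyperbolic surface although $\dim_LE=1$. Boundaries of this two-sided kind are excluded by a standard condition. The domain $W$ is \emph{uniform} if there is $A\ge1$ such that any $x,y\in W$ are joined by a curve in $W$ of length at most $A\dist(x,y)$, each point $z$ of which cuts off a subarc of length at most $A\dist(z,E)$. For uniform domains we obtain a complete answer.

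\begin{thm}[Uniform domains]\label{thm:uniform}
If $W$ is uniform, then the following are equivalent.
\begin{enumerate}
\item $W$ has a finite type map onto every compact hyperbolic surface.
\item $W$ has a null-homotopic finite type map onto some compact hyperbolic surface.
\item $\dim_L E>1$.
\end{enumerate}
\end{thm}

The same threshold governs Ahlfors islands maps when $E$ is \emph{Ahlfors $s$-regular}, which means that $E\cap B(p,r)$ has $s$-dimensional measure comparable to $r^s$ for $p\in E$ and $r\le1$.

\begin{cor}[Regular complements]\label{cor:regular}
Let $E$ be Ahlfors $s$-regular. If $s=1$, assume also that $W$ is uniform. Then $W$ has Ahlfors islands maps into all compact hyperbolic surfaces if and only if $s>1$. The same is true for finite type maps.
\end{cor}

For example, let $\Can_\lambda\subset[0,1]$, where $0<\lambda<1/2$, be the Cantor set generated by $x\mapsto\lambda x$ and $x\mapsto\lambda x+1-\lambda$. The set $\Can_\lambda\times\Can_\lambda$ is Ahlfors regular, and its complement in the sphere is uniform \cite{M}. So this complement has finite type maps onto all compact hyperbolic surfaces exactly when $\lambda>1/4$.

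Particular targets can admit much thinner complements, as Schottky coverings show. Thus one might still hope that every domain with uniformly perfect boundary has a finite type map onto \emph{some} hyperbolic surface. Even in this weak form, the question of Bishop and Rempe has a negative answer.

\begin{thm}[Uniform perfectness is not sufficient]\label{thm:example}
Let $\lambda=10^{-9}$ and
\[ W=\Ch\setminus\bigl(\Can_\lambda\cup\{z:|z-10i|\le1\}\bigr). \]
Then $\partial W$ is uniformly perfect, but there is no Ahlfors islands map, and hence no finite type map, from $W$ to any compact hyperbolic surface.
\end{thm}

Finally, we give a dynamical application. In \cite[Theorem~1.6]{RR}, wandering domains on hyperbolic surfaces are obtained at the cost of replacing $W$ by a subdomain. Above the critical dimension, this is unnecessary.

\begin{thm}[Wandering domains]\label{thm:wandering}
Let $X$ be a compact hyperbolic surface, let $W\subsetneq X$ be a domain with $\dim_L(X\setminus W)>1$, and let $K\subset\partial W$ be compact and nonempty. Then some Ahlfors islands map $g\colon W\to X$ has a wandering domain with $\omega$-limit set $K$.
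\end{thm}

We do not obtain a criterion for a single given target, or for non-uniform domains with $\dim_LE=1$.

The map in Theorem~\ref{thm:main} is the projection of a map $h$ from $W$ to the upper half-plane. We first construct a holomorphic differential $\omega$ on $W$ whose zeros are simple in a scale-invariant sense. This step uses a colouring argument, an idea taken from Donaldson's work on estimated transversality \cite{Do}. We then build $h$ one scale at a time, so that $dh/\im h$ stays close to a small multiple of $\omega$. As in Aleksandrov's construction of inner functions \cite{A}, each increment is scaled to the room that remains in the target. Every critical value is moved to its final position a fixed number of steps after it appears, and is left exactly there from then on. The hypothesis $\dim_LE>1$ supplies H\"older continuous building blocks, which make the influence of earlier scales decay geometrically.

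\section{Definitions and preliminaries}\label{sec:def}

\subsection*{Basic notation}
The unit disc is $\D$, the upper half-plane is $\HH$, and $D(z,r)$ is a Euclidean disc. Hyperbolic metrics have curvature $-1$. The letters $C$ and $c$, when used for constants, denote positive numbers that may change from line to line.

We fix a smooth conformal metric on $Y$ of diameter at most $1$. Its distance is written $|z-w|$ and its open balls $B(z,r)$, and we set
\[ \rho(z):=\dist(z,E). \]
Hausdorff content is defined using radii of balls. There is $r_*>0$ such that each ball $B(p,r_*)$ carries a $2$-bi-Lipschitz holomorphic coordinate $\zeta_p$ with $\zeta_p(p)=0$. For $p\in E$ and $r<r_*/4$, we let
\[ E_{p,r}:=\overline{\D}\cap r^{-1}\zeta_p(E\cap B(p,r_*)). \]

The \emph{quasihyperbolic metric} $|dz|/\rho(z)$ on $W$ is complete, and its distance $\qh$ satisfies
\begin{equation}\label{eq:qh}
 \qh(z,w)\ge\log\Bigl(1+\frac{|z-w|}{\rho(z)}\Bigr)\qquad\text{and}\qquad \qh(z,w)\ge\Bigl|\log\frac{\rho(z)}{\rho(w)}\Bigr|.
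\end{equation}
By the Schwarz lemma, every holomorphic map from $W$ to a hyperbolic surface is Lipschitz for this metric, with a constant that depends only on $Y$.

\subsection*{Ahlfors islands maps and finite type maps}
From now on, $X$ is a compact hyperbolic surface. A map into $X$ \emph{lifts} if it factors through the universal covering; this is the same as being null-homotopic. A \emph{boundary neighbourhood} of $W$ is a component of $B\cap W$, where $B\subset Y$ is a domain that meets $\partial W$. A \emph{simple island} of $g$ over $V\subset X$ is a domain that $g$ maps conformally onto $V$.

\begin{defn}[The two classes]
Let $g\colon W\to X$ be holomorphic and nonconstant. It is an \emph{Ahlfors islands map} if there is $k$ such that, given $k$ Jordan domains in $X$ with disjoint closures, each boundary neighbourhood contains a simple island over one of them.

It is a \emph{finite type map} if it is a covering over the complement of a finite set $S\subset X$, and no isolated point of $E$ is a removable singularity.
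\end{defn}

Epstein proved that finite type maps are Ahlfors islands maps \cite[Proposition~9]{E}; see also \cite[Section~2]{R}. Clearly an Ahlfors islands map has no limit at any point of $\partial W$. We call $g$ a \emph{branched covering} if each point of $X$ lies in a disc, every preimage component of which is a disc that is mapped like $z\mapsto z^d$ for some $d\ge1$.

\begin{lem}[Separating curves have large images]\label{lem:short}
Let $g\colon W\to X$ be of finite type. Then $E$ has no isolated points. Moreover, there is $\eps_g>0$ such that $g(\gamma)$ has diameter at least $\eps_g$ whenever $\gamma\subset W$ is a Jordan curve that separates two points of $E$ in $Y$.
\end{lem}
\begin{proof}
Isolated singularities of maps into $X$ are removable, which gives the first claim. Cover $X$ by finitely many discs $D$, each containing at most one point of $S$. A connected covering of a punctured disc is either a disc or a punctured disc. In the second case the puncture is a point of $W$, since $E$ has no isolated points. Hence every component of $g^{-1}(D)$ is simply connected. A curve $\gamma$ as in the statement bounds no disc in $W$, so $g(\gamma)$ lies in none of the discs $D$. We let $\eps_g$ be a Lebesgue number of the cover.
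\end{proof}

\subsection*{Bumps}
In this subsection, and in Sections~\ref{sec:cover}, \ref{sec:wandering} and~\ref{sec:bumps}, we assume that $\dim_LE>1$. We fix $\alpha\in(0,1)$ such that $E$ is $(1+\alpha)$-thick. Let $\A$ be the algebra of $\alpha$-H\"older functions on $Y$ that are holomorphic in $W$. For $z\in Y$ and $r>0$, set
\[ [f]_{z,r}:=\sup_{0<|x-z|\le r}|f(x)-f(z)|\Bigl(\frac{r}{|x-z|}\Bigr)^{\alpha},\qquad \|f\|_{z,r}:=|f(z)|+[f]_{z,r}. \]
The seminorm $\|\cdot\|_{z,r}$ is submultiplicative, and
\begin{equation}\label{eq:scale}
 [f]_{z,r}\le (r/R)^\alpha[f]_{z,R}\qquad\text{for } r\le R.
\end{equation}
For $f\in\A$ and $z\in W$, Cauchy's estimate on the ball of radius $\min(r,\rho(z))$ gives
\begin{equation}\label{eq:cauchy}
 \rho(z)|df(z)|\le C\max\Bigl\{\frac{\rho(z)}{r},\Bigl(\frac{\rho(z)}{r}\Bigr)^\alpha\Bigr\}[f]_{z,r}.
\end{equation}

\begin{defn}[Bumps]
A function $f\in\A$ is a \emph{$C$-bump at $(p,r)$} if
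\[ \|f\|_{z,r}\le C(1+|z-p|/r)^{-6}\qquad\text{for all } z\in Y. \]
\end{defn}

If $r$ is changed by a bounded factor, then $f$ remains a bump, and $C$ changes by a bounded factor. Thickness enters our constructions only through the next lemma. It is proved in Section~\ref{sec:bumps}, using Cauchy transforms of Frostman measures.

\begin{lem}[Existence of bumps]\label{lem:bumps}
There is a constant $C$ such that the following hold for all $p\in W$.
\begin{enumerate}
\item For each $r\ge\rho(p)$, there is a $C$-bump $u$ at $(p,r)$ with $u(p)=1$.
\item For each $q\in W\setminus\{p\}$, there is a $C$-bump $u$ at $(p,\rho(p))$ with $u(q)=0$ and $u(p)=\min(1,|p-q|/\rho(p))$.
\item There is a $C$-bump $u$ at $(p,\rho(p))$ with $\rho(p)|du(p)|=1$.
\end{enumerate}
\end{lem}

We set $r_n:=2^{-n}$ and
\[ W_n:=\{z: r_{n+1}<\rho(z)\le r_n\},\qquad \theta_n(z):=(1+\rho(z)/r_n)^{-2}. \]
The \emph{layers} $W_n$, $n\ge0$, partition $W$. For $Z\subset W$ we write $Z_n:=Z\cap W_n$. We call $Z$ \emph{$\sigma$-separated} if $|c-c'|\ge\sigma\rho(c)$ for all distinct $c,c'\in Z$. In this case, the points of $Z_n$ are at least $\sigma r_n/2$ apart, and at distance at least $\rho(z)-r_n$ from $z$. Hence
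\begin{equation}\label{eq:pack}
 \sum_{c\in Z_n}(1+|z-c|/r_n)^{-4}\le C_\sigma\,\theta_n(z)\qquad\text{for all } z\in Y.
\end{equation}
We also note the following consequence of \eqref{eq:cauchy}:
\begin{equation}\label{eq:layer}
 \text{if } z\in W_m \text{ and } [f]_{z,r_n}\le\theta_n(z),\quad\text{then}\quad \rho(z)|df(z)|\le C\,2^{-\alpha|n-m|}.
\end{equation}

The next lemma will allow us to change a function without disturbing its critical values. It is essential that the constant does not depend on the number of points or scales involved.

\begin{lem}[Bumps with prescribed zeros]\label{lem:zeros}
For each $\sigma\in(0,1)$ there is $C_\sigma$ with the following property. Let $R>0$, and let $Z\subset\{\rho\ge R\}$ be $\sigma$-separated. Let $v\in W$ satisfy $\rho(v)\le8R$, and $|v-c|\ge\sigma\rho(c)$ for all $c\in Z$. Then there is a $C_\sigma$-bump $P$ at $(v,R)$ such that
\[ P(v)=1,\qquad P=0\text{ on } Z,\qquad dP=0\text{ on } Z\cup\{v\}. \]
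\end{lem}
\begin{proof}
Constants in this proof may depend on $\sigma$. The set $Z$ is finite. For each $c\in Z$, Lemma~\ref{lem:bumps}(b) gives a $C$-bump $u_c$ at $(c,\rho(c))$ with $u_c(c)=1$ and $u_c(v)=0$.

Fix $z\in Y$ and set $t:=R+|z-v|$. By \eqref{eq:pack}, the sum of $\|u_c\|_{z,\rho(c)}$ over any one layer is bounded. We always have $\|u_c\|_{z,R}\le\|u_c\|_{z,\rho(c)}$, and the points with $\rho(c)\le t$ lie in at most $2+\log_2(t/R)$ layers. If $\rho(c)>t$, then $u_c(v)=0$ and \eqref{eq:scale} give the better estimate
\[ \|u_c\|_{z,R}\le2(t/\rho(c))^\alpha\|u_c\|_{z,\rho(c)}, \]
so these terms have a bounded sum. Thus $\sum_c\|u_c\|_{z,R}\le C+C\log(t/R)$. It follows that there is an integer $N$, depending only on $W$ and $\sigma$, such that
\[ \Bigl\|\prod_{c\in Z}(1-u_c)\Bigr\|_{z,R}\le C(1+|z-v|/R)^N. \]
Let $u$ be a bump at $(v,8R)$ with $u(v)=1$. Then $Q:=u^{N+1}\prod_c(1-u_c)$ is a $C$-bump at $(v,R)$ that equals $1$ at $v$ and vanishes on $Z$. We take $P:=3Q^2-2Q^3$.
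\end{proof}

\section{Branched coverings}\label{sec:cover}

We begin with the linear part of the construction.

\begin{lem}[A model differential]\label{lem:model}
There are a separated set $\Gamma\subset W$, a constant $C$, and $C$-bumps $a_v$ at $(v,\rho(v))$ for $v\in\Gamma$, such that
\[ \omega:=\sum_{v\in\Gamma}da_v \]
converges locally uniformly in $W$ and has the following properties, for some $\sigma\in(0,1/10)$ and $\eta>0$.
\begin{enumerate}
\item The zeros of $\omega$ are simple, and form a $4\sigma$-separated set $Z$.
\item The balls $D_c:=B(c,\sigma\rho(c))$, $c\in Z$, are Jordan domains, and $\rho|\omega|\ge\eta$ outside their union.
\end{enumerate}
\end{lem}
\begin{proof}
For $v\in W$, let $u_v$ be the bump from Lemma~\ref{lem:bumps}(c). Set $\psi_v(w):=\zeta_v^{-1}(\beta\rho(v)w)$ for $w\in4\D$. By Cauchy's estimates, we can choose the constant $\beta$ so small that $\psi_v(4\D)\subset B(v,\rho(v)/2)$, and $1/2\le\rho|du_v|\le2$ on $\psi_v(4\D)$. Let $\Gamma$ be a maximal $\sigma_0$-separated set, with $\sigma_0$ so small that the sets $\psi_v(\D)$, $v\in\Gamma$, cover $W$.

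By \eqref{eq:cauchy} and \eqref{eq:pack}, we have
\begin{equation}\label{eq:rowsum}
 \sum_{v\in\Gamma_n}(1+|z-v|/r_n)^2\,\rho(z)|du_v(z)|\le C\,2^{-\alpha|n-m|}\qquad\text{for } z\in W_m.
\end{equation}
So for $t\in\ell^\infty(\Gamma)$ we can define
\[ \omega_t:=\sum_{v\in\Gamma}t_v\,du_v\qquad\text{and}\qquad F^t_v:=\frac{\omega_t}{du_v}\circ\psi_v. \]
The function $F_v^t$ is holomorphic in $4\D$, linear in $t$, and bounded by $C\|t\|_\infty$.

\step{Colouring.}
Let $\eps>0$. Call $v,v'\in\Gamma$ neighbours if $|v-v'|\le M\min(\rho(v),\rho(v'))$. If $M$ is large, then by \eqref{eq:rowsum} the non-neighbours of $v$ contribute at most $\eps\|t\|_\infty$ to $F_v^t$. The number of neighbours of a point is bounded. Hence $\Gamma$ splits into finitely many classes, none of which contains two distinct neighbours. If $t'$ is supported on one class and $v$ belongs to that class, then
\begin{equation}\label{eq:colour}
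 |F_v^{t+t'}-F_v^t-t'_v|\le\eps\|t'\|_\infty\qquad\text{on } 4\D.
\end{equation}

\step{A lower bound at the centres.}
Take such a splitting with $\eps=1/2$. For a class $\Gamma'$, the set of $t$ with $\inf_{v\in\Gamma'}|F_v^t(0)|>0$ is open. It is also dense: in \eqref{eq:colour}, let all $t'_v$ with $v\in\Gamma'$ have the same small modulus, and give $t'_v$ the argument of $F_v^t(0)$. There are finitely many classes. So there are an open ball $\mathcal{B}\subset\ell^\infty(\Gamma)$ and $\eta_0>0$ such that, for all $t\in\mathcal{B}$ and $v\in\Gamma$, the function $F_v^t$ belongs to the compact family
\[ \mathcal{F}:=\{F\text{ holomorphic in }4\D:\ |F|\le C,\ |F(0)|\ge\eta_0\}. \]

\step{A local estimate.}
We claim that there are $c_0,\delta_0>0$ with the following property. For all $F\in\mathcal{F}$ and $0<\delta<\delta_0$, there is $w\in\C$ with $|w|\le\delta$ such that
\begin{equation}\label{eq:local}
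 |F+w|+|F'|\ge c_0\delta\qquad\text{on } 2\D.
\end{equation}
By compactness, it suffices to prove this for $F$ near a given $F_0\in\mathcal{F}$. If $F_0$ is constant, then it is nonzero, and we take $w=0$. Otherwise choose $R\in(2,3)$ such that $F_0'\ne0$ on $|z|=R$. For $F$ near $F_0$ we have $F'(z)=U(z)\prod_{j=1}^m(z-z_j)$, where $m$ is fixed, $|z_j|<R$, and $1/C\le|U|\le C$ on $R\D$. If $m=0$, we again take $w=0$.

Otherwise let $z\in2\D$, and let $z_j$ be the zero of $F'$ nearest to $z$. If $x$ lies on the segment $[z,z_j]$, then $|x-z_i|\le2|z-z_i|$ for all $i$, so $|F'(x)|\le C|F'(z)|$. Hence $|F(z)-F(z_j)|\le C|F'(z)|$. Comparing areas, we can choose $w$ with $|w|\le\delta$ and $|F(z_i)+w|\ge\delta/(2\sqrt m)$ for all $i$. This gives \eqref{eq:local}.

\step{Conclusion.}
Take a new splitting, with $\eps=c_0/4$. For a class $\Gamma'$, the set of $t\in\mathcal{B}$ with
\[ \inf_{v\in\Gamma'}\ \inf_{2\D}\ \bigl(|F_v^t|+|(F_v^t)'|\bigr)>0 \]
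is open. It is dense in $\mathcal{B}$ by \eqref{eq:local}, \eqref{eq:colour} and Cauchy's estimate. So there are $t\in\mathcal{B}$ and $\eta_1>0$ with $|F_v^t|+|(F_v^t)'|\ge\eta_1$ on $2\D$ for all $v\in\Gamma$. We set $a_v:=t_vu_v$.

The second derivatives of the functions $F_v^t$ are uniformly bounded on $2\D$. Therefore each zero in $\D$ is simple and has a definite distance from all other zeros. Also, if $w\in\D$ and $|F_v^t(w)|$ is small enough, then there is a zero within $C|F_v^t(w)|$ of $w$. Since the sets $\psi_v(\D)$ cover $W$, this proves (a) and (b).
\end{proof}

The following proposition is the heart of the article. We keep the notation of Lemma~\ref{lem:model}.

\begin{prop}[Critical values in a net]\label{prop:main}
There is $\tau>0$ with the following property. Let $\Lambda\subset\HH$ meet the disc $D(w,\tau\im w)$ for every $w\in\HH$. Then there is a holomorphic map $h\colon W\to\HH$ such that
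\begin{enumerate}
\item each $D_c$ contains exactly one critical point of $h$, which is simple and is mapped into $\Lambda$;
\item $\rho|dh|/\im h$ is bounded away from zero outside the union of the $D_c$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $b_n:=\sum_{v\in\Gamma_n}a_v$. By \eqref{eq:pack}, there is $A>1$ such that $\|b_n\|_{z,r_n}\le(A-1)\theta_n(z)$ for all $z$ and $n$. The construction depends on a small number $\delta>0$, a large integer $\ell\ge3$, and on $\tau$. The quantity
\[ \eps:=\delta+2^{-\alpha\ell}+2^{3\ell}\tau/\delta \]
can be made as small as we like, by choosing $\tau$ last. No constant below depends on $\delta$, $\ell$, $\tau$, $\Lambda$ or $n$.

Starting from $h_0\equiv i$, we construct $h_n\in\A$ with $y_n:=\im h_n>0$ on $Y$, such that the increments $f_k:=h_{k+1}-h_k$ satisfy
\begin{equation}\label{eq:H}
 \|f_k-\delta\,y_k(z)\,b_k\|_{z,r_k}\le C_1\eps\,\delta\,y_k(z)\,\theta_k(z)\qquad\text{for all } z\in Y.
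\end{equation}
(Inside the seminorm, $y_k(z)$ is a scalar.) The constant $C_1$ is determined below, and $\eps$ is taken small in terms of it. In particular $C_1\eps\le1$, so that \eqref{eq:H} implies
\begin{equation}\label{eq:Hweak}
 \|f_k\|_{z,r_k}\le A\delta\,y_k(z)\,\theta_k(z).
\end{equation}
For small $\delta$, this keeps $y_{k+1}$ positive and gives
\begin{equation}\label{eq:vertical}
 \Bigl|\log\frac{y_{k+1}(z)}{y_k(z)}\Bigr|\le2A\delta\,\theta_k(z)\le2A\delta.
\end{equation}
Suppose that $h_0,\dots,h_n$ have been constructed, so that \eqref{eq:H} holds for $k<n$.

\step{The function $y_n$ varies slowly.}
For $j\le n$ and small $\delta$, it follows from \eqref{eq:scale}, \eqref{eq:Hweak} and \eqref{eq:vertical} that
\[ [h_j]_{z,r_j}\le\sum_{k<j}2^{-\alpha(j-k)}A\delta\,e^{2A\delta(j-k)}y_j(z)\le C\delta\,y_j(z). \]
Given $x,z\in Y$, let $j\le n$ be maximal with $|x-z|\le r_j$, and set $T:=1+|x-z|/r_n$. Then $2^{n-j}\le2T$ and $|\log(y_j(x)/y_j(z))|\le C\delta$. Applying \eqref{eq:vertical} at $x$ and at $z$, we obtain $|\log(y_n(x)/y_n(z))|\le C\delta\log(2T)$. Hence, for small $\delta$,
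\begin{equation}\label{eq:horizontal}
 \Bigl|\frac{y_n(x)}{y_n(z)}-1\Bigr|\le C\delta\Bigl(1+\frac{|x-z|}{r_n}\Bigr).
\end{equation}
Only \eqref{eq:Hweak} was used here, so this constant does not depend on $C_1$.

\step{The critical points of $h_n$.}
Let $z\in W_m$ with $m\le n$. By \eqref{eq:layer}, we have $\rho(z)|db_k(z)|\le C2^{-\alpha|k-m|}$ for all $k$, and
\[ \rho(z)\,|df_k(z)-\delta y_k(z)\,db_k(z)|\le CC_1\eps\,\delta\,y_k(z)\,2^{-\alpha|k-m|}\qquad\text{for } k<n. \]
Also $|y_k(z)/y_m(z)-1|\le e^{2A\delta|k-m|}-1$ for $k<n$, and $\sum_{j\ge0}2^{-\alpha j}(e^{2A\delta j}-1)\le C\delta$. Since $dh_n=\sum_{k<n}df_k$ and $\omega=\sum_kdb_k$, summation gives
\begin{equation}\label{eq:close}
 \rho(z)\Bigl|\frac{dh_n(z)}{\delta\,y_m(z)}-\omega(z)\Bigr|\le C_2\bigl(\eps+2^{-\alpha(n-m)}\bigr),
\end{equation}
where $C_2$ depends on $C_1$. We require that $3C_2\eps\le\eta/2$.

Let $c\in Z_j$ with $j\le n-\ell$. Each point of $\partial D_c$ lies in a layer $W_m$ with $m\le n-\ell+1$, where the right-hand side of \eqref{eq:close} is at most $\eta/2$. Thus $dh_n/\omega$ has positive real part on $\partial D_c$. By the argument principle, $h_n$ has exactly one critical point $\hat c$ in $D_c$, and it is simple. Let $\hat Z$ be the set of all these points; it is empty if $n<\ell$. It is $\sigma$-separated, and it lies in $\{\rho\ge R\}$, where
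\[ R:=r_{n-\ell}/4=2^{\ell-2}r_n. \]

\step{Definition of $h_{n+1}$.}
If $v\in\Gamma_n$, then $\rho(v)\le R/2$, so $|v-\hat c|\ge\rho(\hat c)/2$ for all $\hat c\in\hat Z$. Let $P_v$ be the bump at $(v,R)$ given by Lemma~\ref{lem:zeros} for the set $\hat Z$. If $c\in Z_{n-\ell}$, then $\rho(\hat c)\le8R$. Let $Q_c$ be the bump at $(\hat c,R)$ given by the same lemma for the set $\hat Z\setminus\{\hat c\}$, and choose $\lambda_c\in\Lambda$ with $|\lambda_c-h_n(\hat c)|\le\tau y_n(\hat c)$. We set $h_{n+1}:=h_n+f_n$, where
\[ f_n:=\delta\sum_{v\in\Gamma_n}y_n(v)\,a_vP_v+\sum_{c\in Z_{n-\ell}}\bigl(\lambda_c-h_n(\hat c)\bigr)Q_c. \]
Then $df_n=0$ on $\hat Z$. Moreover, $h_{n+1}(\hat c)=\lambda_c$ for $c\in Z_{n-\ell}$, while $h_{n+1}=h_n$ at the other points of $\hat Z$. So the point $\hat c$ does not depend on $n$ once it is defined, and all later functions have a critical point there with the value $\lambda_c$.

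\step{Proof of \eqref{eq:H} for $k=n$.}
Fix $z\in Y$. We have
\begin{equation}\label{eq:split}
 \frac{f_n}{\delta\,y_n(z)}-b_n=\sum_{v\in\Gamma_n}\Bigl(\frac{y_n(v)}{y_n(z)}P_v-1\Bigr)a_v+\sum_{c\in Z_{n-\ell}}\frac{\lambda_c-h_n(\hat c)}{\delta\,y_n(z)}\,Q_c.
\end{equation}
Write $T_v:=1+|z-v|/r_n$. Since $P_v$ is a $C$-bump at $(v,R)$ with $P_v(v)=1$, we have $|P_v(z)-1|\le C(|z-v|/R)^\alpha$ and $[P_v]_{z,r_n}\le C(r_n/R)^\alpha$. Thus $\|P_v-1\|_{z,r_n}\le C2^{-\alpha\ell}T_v$. Together with \eqref{eq:horizontal}, this gives
\[ \Bigl\|\Bigl(\frac{y_n(v)}{y_n(z)}P_v-1\Bigr)a_v\Bigr\|_{z,r_n}\le C(\delta+2^{-\alpha\ell})\,T_v^{2}\,T_v^{-6}. \]
By \eqref{eq:pack}, the first sum in \eqref{eq:split} has seminorm at most $C\eps\,\theta_n(z)$.

In the second sum, \eqref{eq:horizontal} gives $y_n(\hat c)/y_n(z)\le C2^\ell(1+|z-\hat c|/R)$. Also $\|Q_c\|_{z,r_n}\le\|Q_c\|_{z,R}$ and $|c-\hat c|\le R$. So this sum has seminorm at most
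\[ C\,\frac{2^\ell\tau}{\delta}\sum_{c\in Z_{n-\ell}}\Bigl(1+\frac{|z-c|}{R}\Bigr)^{-5}\le C\,\frac{2^\ell\tau}{\delta}\,\theta_{n-\ell}(z)\le C\,\frac{2^{3\ell}\tau}{\delta}\,\theta_n(z). \]
None of the constants in this step depends on $C_1$. We can therefore use them to define $C_1$, and the induction is complete.

\step{Passage to the limit.}
On $W_m$, the series $\sum_{k\ge m}\theta_k$ converges uniformly, with a bound independent of $m$. By \eqref{eq:Hweak} and \eqref{eq:vertical}, the functions $h_n$ converge locally uniformly in $W$ to a holomorphic function $h$, and $y_m/C\le\im h\le Cy_m$ on $W_m$. Letting $n\to\infty$ in \eqref{eq:close}, we obtain
\[ \rho\,\Bigl|\frac{dh}{\delta\,y_m}-\omega\Bigr|\le\frac\eta2\qquad\text{on } W_m. \]
This proves (b). As before, it also shows that $dh$ has exactly one zero in each $D_c$, counted with multiplicity. That zero is $\hat c$, and $h(\hat c)=\lambda_c\in\Lambda$.
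\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\tau_0>0$ with $e^{\tau_0}-1<\tau$, and let $\pi\colon\HH\to X$ be a universal covering. Then Proposition~\ref{prop:main} applies to $\Lambda:=\pi^{-1}(S)$. The map $g:=\pi\circ h$ is null-homotopic, its critical points are simple, and its critical values lie in $S$. It remains to show that it is a branched covering.

We claim that every curve $\gamma\subset W$ satisfies
\begin{equation}\label{eq:complete}
 \operatorname{diam}_{\qh}(\gamma)\le C\bigl(1+\operatorname{length}(g\circ\gamma)\bigr),
\end{equation}
where $C$ now depends on $h$. By Proposition~\ref{prop:main}(b), the part of $\gamma$ outside the discs $D_c$ has quasihyperbolic length at most $C\operatorname{length}(g\circ\gamma)$. The balls $B(c,2\sigma\rho(c))$ are disjoint. So if $\gamma$ meets $N\ge2$ of the discs $D_c$, then that part has quasihyperbolic length at least $N/C$. Since the discs have bounded quasihyperbolic diameter, \eqref{eq:complete} follows.

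By \eqref{eq:complete}, a partial lift of a rectifiable path in $X$ stays in a compact subset of $W$. Hence every such path can be lifted in full, starting from any preimage of its initial point. So $g$ is a covering over $X\setminus S$. Let $D$ be a small disc about a point $x\in S$, and let $U$ be a component of $g^{-1}(D\setminus\{x\})$. A lift to $U$ of a radius of $D$ ends at a point $z\in W$. The covering $U\to D\setminus\{x\}$ then has the same degree as $g$ has at $z$, and $U\cup\{z\}$ is a disc. Thus $g$ is a branched covering. Since $E$ is thick, it has no isolated points, so $g$ is of finite type.
\end{proof}

We shall need a quantitative form of the islands property for this map.

\begin{lem}[Islands are everywhere]\label{lem:islands}
Let $g$ be the map just constructed, and let $V\subset X$ be a Jordan domain with $\overline V\cap S=\emptyset$. Then there is $R_V$ such that every quasihyperbolic ball of radius $R_V$ contains a simple island of $g$ over $V$.
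\end{lem}
\begin{proof}
Choose a Jordan domain $V'\supset\overline V$ that is disjoint from $S$. Given $z\in W$, join $g(z)$ to $V$ by a path of length at most the diameter of $X$, and lift this path from $z$. The lift ends in a simple island over $V'$. Any two points of $V$ are joined in $V'$ by a path of bounded length, so the claim follows from \eqref{eq:complete}.
\end{proof}

\section{Wandering domains}\label{sec:wandering}

The following lemma takes the place of the approximation theorem that is used in \cite{RR}. We set $\rho_n:=\exp(-n^5)$.

\begin{lem}[Patching maps into the disc]\label{lem:patch}
There is a constant $C$ such that the following holds for all sufficiently large $n_0$. For $n\ge n_0$, let $x_n\in W$ satisfy $\rho(x_n)=\rho_n$, and let $F_n$ be holomorphic in $W$ with $|F_n|\le1-1/n$. Let $\Omega_n$ be the quasihyperbolic ball of radius $\log n$ about $x_n$. Then there is a holomorphic map $f\colon W\to\D$ such that
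\[ f(x_n)=F_n(x_n),\qquad df(x_n)=dF_n(x_n),\qquad |f-F_n|\le C/n^2\ \text{ on }\Omega_n \]
for all $n\ge n_0$. Moreover, the hyperbolic distance in $W$ from $x_n$ to $\{x_k:k<n\}$ tends to infinity.
\end{lem}
\begin{proof}
Fix $n$. Set $N:=n^3$, $M:=N^{1/\alpha}$, and $R_j:=M^{2j}\rho_n$ for $1\le j\le N$. If $n_0$ is large, then $2MR_N\le\rho_{n-1}/n$. Apply Lemma~\ref{lem:zeros} with $\sigma=1/2$, $v=x_n$ and $Z=\{x_k:k<n\}$, to obtain a bump $P_j$ at $(x_n,R_j)$. Then $|P_j|\le C$ everywhere, $|P_j-1|\le C/N$ where $|z-x_n|\le R_j/M$, and $|P_j|\le C/N$ where $|z-x_n|\ge MR_j$. The intermediate annuli are disjoint for different $j$.

Hence all values of the mean $\phi_n:=(P_1+\dots+P_N)/N$ lie within $C/n^3$ of $[0,1]$. By \eqref{eq:qh}, we have $|\phi_n-1|\le C/n^3$ on $\Omega_n$. We also have $|\phi_n|\le C/n^3$ on the set $\{\rho\ge\rho_{n-1}/n\}$, which contains $\Omega_k$ for all $k<n$. Since $\phi_n(x_n)=1$ and $\phi_n(x_k)=0$ for $k<n$, the final claim follows from Pick's theorem applied to $\phi_n$.

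Define $f_{n_0-1}:=0$ and $f_n:=(1-\phi_n)f_{n-1}+\phi_nF_n$. For large $n_0$, induction gives
\[ |f_n|\le\Bigl(1+\frac{C}{n^3}\Bigr)\Bigl(1-\frac1n\Bigr)\le1-\frac1{n+1}. \]
Thus $|f_n-f_{n-1}|\le2|\phi_n|$. So $f_n$ converges locally uniformly to a function $f$ with $|f-F_n|\le C/n^2$ on $\Omega_n$. The interpolation conditions hold because $1-\phi_n$, and every $\phi_m$ with $m>n$, vanish to second order at $x_n$. Finally, $|f|<1$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wandering}]
Let $\pi\colon\D\to X$ be a universal covering, and write the map from Theorem~\ref{thm:main} as $\pi\circ h$ with $h\colon W\to\D$. Our map is $g:=\pi\circ f$, where $f$ comes from Lemma~\ref{lem:patch}. We use the odd indices to produce islands and the even indices to produce a wandering orbit.

\step{Odd indices.}
Fix a countable base of discs $B$ in $X$, and consider the components $U$ of $B\cap W$ for those $B$ that meet $\partial W$. Every boundary neighbourhood contains one of these. Fix also countably many Jordan domains $V$ with $\overline V\cap S=\emptyset$, such that every Jordan domain with this property lies in one of them. If each $U$ contains a simple island of $g$ over each $V$, then $g$ is an Ahlfors islands map with $k=\#S+1$.

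We show that any one pair $(U,V)$ can be dealt with at any sufficiently large index $n$. Choose a Jordan domain $V'\supset\overline V$ whose closure misses $S$, and fix lifts $\tilde V\subset\tilde V'\subset\D$. The set $U$ has a boundary point in $B\cap\partial W$. Follow a shortest path to $E$ from a nearby point of $U$. For large $n$, this path contains a point $x_n$ with $\rho(x_n)=\rho_n$ whose quasihyperbolic ball of radius $R_{V'}$ lies in $U\cap\Omega_n$. By Lemma~\ref{lem:islands}, there are a domain $I$ in this ball and a deck transformation $T$ such that $T\circ h\colon I\to\tilde V'$ is conformal. Set $F_n:=(1-1/n)\,T\circ h$. Then $|f-T\circ h|\le C/n$ on $I$. For large $n$, Rouch\'e's theorem shows that $I$ contains a simple island of $f$ over $\tilde V$, and hence of $g$ over $V$.

We assign distinct large odd indices to the countably many pairs. For the remaining odd indices, we choose any $x_n$ with $\rho(x_n)=\rho_n$ and set $F_n:=0$.

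\step{Even indices.}
As $t\to0$, the level set $\{\rho=t\}$ converges to $\partial W$ in the Hausdorff metric. So we can choose the points $x_n$, for even $n$, in such a way that their accumulation set is $K$. Let $F_n$ be a constant with $\pi(F_n)=x_{n+2}$, chosen in a fixed compact subset of $\D$. This is admissible if $n_0$ is large.

Then $g(x_n)=x_{n+2}$ and $dg(x_n)=0$. By the Schwarz lemma, $g$ maps $\Delta_n:=B(x_n,\rho_n^3)$ into $B(x_{n+2},C\rho_n^4)$, which lies in $\Delta_{n+2}$ for large $n$. So for large even $n$, the disc $\Delta_n$ lies in a Fatou component $G$ on which all iterates are defined.

We conclude as in \cite[Section~3]{RR}. If two points of the orbit of $x_n$ were in the same Fatou component, then by Pick's theorem their iterates would stay a bounded hyperbolic distance apart in $W$. This contradicts Lemma~\ref{lem:patch}, so $G$ is wandering. All limit functions on a wandering domain are constant \cite[Lemma~2.8]{RR}. Hence the $\omega$-limit set of $G$ is the accumulation set of the orbit of $x_n$, which is $K$.
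\end{proof}

\section{Thin complements}\label{sec:thin}

In this section, $D_j$ denotes a closed Euclidean disc with centre $z_j$ and radius $r_j\le1$, and $2D_j$ is the concentric disc of twice the radius. Suppose that a map $g$ into $X$ is holomorphic and lifts on $D(z,t)\setminus\bigcup D_j$, where the discs are disjoint and finite in number, and that $z\notin\bigcup2D_j$. Choose a lift with values in $\D$ that vanishes at $z$. Cauchy's formula then bounds the derivative of $g$, from the Euclidean to the hyperbolic metric:
\begin{equation}\label{eq:deriv}
 \|Dg(z)\|\le\frac2t+8\sum_j\frac{r_j}{|z-z_j|^2}.
\end{equation}
For $0<s<1$, we also have
\begin{equation}\label{eq:integral}
 \int_{2r_j<|z-z_j|<6}\frac{r_j}{|z-z_j|^2}\,dA(z)=2\pi r_j\log\frac3{r_j}\le C_s\,r_j^s.
\end{equation}

\begin{lem}[Lifting outside small discs]\label{lem:lift}
For each $s\in(0,1)$ there is $L(s)$ with the following property. Let $X$ have systole greater than $L(s)$. Let $F\subset\overline\D$ be compact with $\Hm^s_\infty(F)<\eps\le1/20$, and let $g\colon\D\setminus F\to X$ be holomorphic. Then $F$ is covered by finitely many disjoint closed discs $D_j$, each meeting $F$, such that $\sum r_j^s<\eps$ and $g$ lifts on $\frac12\D\setminus\bigcup D_j$.
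\end{lem}
\begin{proof}
Cover $F$ by finitely many closed discs that meet $F$ and satisfy $\sum r_j^s<\eps$. Whenever two or more of them lie in a closed disc of radius $R$, where $R^s$ is at most the sum of their $r_j^s$, replace them by that disc. This process terminates. In the final family,
\begin{equation}\label{eq:minimal}
 \sum_{D_j\subset D}r_j^s<R^s
\end{equation}
for every closed disc $D$ of radius $R$ that contains at least two members. If $r_i\ge r_j$, then $(r_i^s+r_j^s)^{1/s}\ge r_i+(2^{1/s}-1)r_j$. Applying \eqref{eq:minimal} to the smallest disc containing $D_i\cup D_j$, we deduce that
\begin{equation}\label{eq:gap}
 \dist(D_i,D_j)>\beta\min(r_i,r_j),\qquad\text{where } \beta:=\min(1,2^{1/s}-2).
\end{equation}

Since $6\sum r_j<1/2$, there is a disc $\Omega$ centred at $0$, with $\frac12\D\subset\Omega\subset\D$, whose boundary meets no $3D_j$. Call a disc $D_j\subset\Omega$ \emph{trivial} if $g$ maps a circle just outside $D_j$ to a contractible curve. Loops around the discs normally generate the fundamental group of $\Omega\setminus\bigcup D_j$. So it suffices to show that all of them are trivial.

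Suppose not, and take a nontrivial disc of smallest radius. After an affine change of variable, it is $\overline\D$, and $3\D\subset\Omega$. Fix $\theta>0$, depending only on $s$, with $9\theta<\beta$ and $(9\theta/\beta)^{1/s}\le\theta/8$. From now on, let $D_j$ range over the other discs that meet $D(0,1+3\theta)$. By \eqref{eq:gap}, they have radius less than $3\theta/\beta<1$. So they are trivial, and they lie in $D(0,1+9\theta/\beta)$. By \eqref{eq:minimal},
\[ \sum r_j^s\le9\theta/\beta,\qquad\text{and hence}\qquad \sum r_j\le\theta/8. \]
Thus the set of $t\in[1+\theta,1+2\theta]$ for which the circle $|z|=t$ avoids all $2D_j$ has measure at least $\theta/2$. If $z$ is on such a circle, then $g$ lifts on $D(z,\theta)\setminus\bigcup D_j$, because the $D_j$ are trivial. We integrate \eqref{eq:deriv} over these circles and use \eqref{eq:integral}. It follows that one of the circles has an image of length at most $C_s/\theta=:L(s)$.

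This circle surrounds $\overline\D$ and, apart from that, only trivial discs. So its image is not contractible, which contradicts the assumption on the systole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
In the coordinate $\zeta_p/r$, we regard $g$ as a map on $\D\setminus F$, where $F=E_{p,r}$.

For (a), let $p\in E\cap B$, and take $r$ so small that $\Hm^s_\infty(F)=0$. Any given loop in $\frac12\D\setminus F$ avoids the discs of Lemma~\ref{lem:lift} when $\eps$ is small. So $g$ lifts on $\frac12\D\setminus F$ to a bounded holomorphic function. As $F$ has zero length, this function extends to $\frac12\D$ by Painlev\'e's theorem.

For (b), suppose that $g$ is of finite type and $E$ is not $s$-thick. For every $\eps>0$, we can then find $p\in E$ and an arbitrarily small $r$ such that $\Hm^s_\infty(F)<\eps$. Let $\theta<1/8$ and $\eps\le\theta/8$, and apply Lemma~\ref{lem:lift}. For at least half of all $t\in[\theta,2\theta]$, the circle $|z|=t$ avoids every $2D_j$. On these circles, \eqref{eq:deriv} holds with radius $1/4$. So by \eqref{eq:integral}, one of them has an image of length at most $C\theta+C_s\eps/\theta$. This is less than $\eps_g$ if we choose first $\theta$ and then $\eps$ small enough. For small $r$, the circle separates $p$ from another point of $E$. This contradicts Lemma~\ref{lem:short}.
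\end{proof}

\section{Uniform domains}\label{sec:uniform}

We use two known results. The first, due to Bonk, Heinonen and Koskela \cite[Theorem~3.6]{BHK}, is that the quasihyperbolic metric of a uniform domain is geodesic and Gromov hyperbolic. The second is David's theorem \cite{Da}: a compact plane set of finite length that meets every $C^1$ arc in zero length has zero analytic capacity. Such a set is totally disconnected, and is removable for bounded holomorphic functions.

\begin{lem}[Lifting on uniform domains]\label{lem:uniflift}
If $W$ is uniform and the systole of $X$ is large enough in terms of $W$, then every holomorphic map $g\colon W\to X$ lifts.
\end{lem}
\begin{proof}
Suppose that $g$ does not lift. Among the loops in $W$ whose image is not contractible, choose one whose quasihyperbolic length $l$ exceeds the infimum by less than $1$. Let $x_1,\dots,x_4$ be equally spaced along it, and write $q_{ij}:=\qh(x_i,x_j)$. Then $q_{13},q_{24}\ge l/2-1$. Indeed, a shorter connection would split the loop into two loops of length less than $l-1$, and both would have contractible images. The four-point condition for Gromov hyperbolicity now gives
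\[ l-2\le q_{13}+q_{24}\le\max(q_{12}+q_{34},\,q_{14}+q_{23})+C\le l/2+C. \]
So $l$ is bounded in terms of $W$. Since $g$ is Lipschitz, the same is true of the systole of $X$.
\end{proof}

A \emph{microset} of $E$ is a Hausdorff limit of a sequence of sets $E_{p,r}$. (Constant sequences are allowed.)

\begin{lem}[Microsets of finite length are removable]\label{lem:micro}
Let $W$ be uniform, and let $F$ be a microset of finite length. Then every compact subset of $F\cap\D$ has zero analytic capacity.
\end{lem}
\begin{proof}
Otherwise, by David's theorem, $F\cap\D$ meets a $C^1$ arc in a set of positive length. Let $x$ be a density point of this set, and let $\eps>0$. For small $t$, the disc $D(x,t)$ has a diameter $J$ that lies in the $\eps t$-neighbourhood of $F$. Set $\beta:=1/(10A)$, where $A$ is the uniformity constant. Since $F$ is nowhere dense, there are points $a^+,a^-\in D(x,\beta t)\setminus F$ on opposite sides of $J$, at distance at least $\beta t/2$ from $J$.

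Take $E_{p,r}$ very close to $F$, and work in the coordinate $\zeta_p/r$. Then $a^\pm\in W$. A curve joining them as in the definition of uniformity has length at most $8A\beta t$. So it stays in $D(x,t)$, and hence it crosses $J$. At the crossing point, its distance from $E$ is at least $\beta t/(8A)$, and also at most $2\eps t$. This is impossible for small $\eps$.
\end{proof}

The next lemma is an endpoint version of the fact that the lower dimension is attained by a microset \cite{FHKY}.

\begin{lem}[Existence of a microset of finite length]\label{lem:finite}
If $\dim_LE\le1$, then some sequence $E_{p_k,t_k}$ with $t_k\to0$ converges to a set of finite length.
\end{lem}
\begin{proof}
We claim that for every $k$ there are $p\in E$ and $r<1/k$ with the following property. For $1\le j\le k$, the set $E\cap B(p,r)$ does not contain $2^{j+3}$ points at mutual distance at least $2^{-j}r$. Given this, any limit of the sets $E_{p,r/4}$ as $k\to\infty$ is covered by $2^{j+3}$ discs of radius $C2^{-j}$ for every $j$, and so has finite length.

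Suppose that the claim fails for some $k$. Let $p\in E$ and $r<1/k$. Then, for some $j\le k$, the ball $B(p,2r)$ contains $2^{j+3}$ disjoint balls $B(p',2r')$, with $p'\in E\cap B(p,r)$ and $r'=2^{-j-2}r$. We iterate this, sharing mass equally among the smaller balls at each step. The result is a probability measure $\mu$ on $E\cap B(p,2r)$.

Set $s:=1+1/(k+2)$. Since $2^{-j-3}\le(2^{-j-2})^s$, every ball $B(p',2r')$ in the construction has mass at most $(r'/r)^s$. For $t<r$, the maximal such balls with $r'\le t$ are disjoint and have $r'\ge2^{-k-2}t$. So any ball of radius $t$ meets a bounded number of them, and has mass at most $C(t/r)^s$. Hence $\Hm^s_\infty(E\cap B(p,2r))\ge r^s/C$. Thus $E$ is $s$-thick, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Theorem~\ref{thm:main} shows that (c) implies (a), and Lemma~\ref{lem:uniflift} shows that (a) implies (b).

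Suppose that $g$ is a finite type map with a lift $h\colon W\to\D$, and that $\dim_LE\le1$. Let $F=\lim E_{p_k,t_k}$ be as in Lemma~\ref{lem:finite}, and fix $z_0\in\D\setminus F$. Let $h_k$ be the map $h$ in the coordinate $\zeta_{p_k}/t_k$, followed by an automorphism of $\D$ chosen so that $h_k(z_0)=0$. A subsequence converges locally uniformly on $\D\setminus F$. By Lemma~\ref{lem:micro}, the limit extends to a holomorphic map $h_\infty\colon\D\to\D$, and $F\cap\D$ is totally disconnected.

Hence there is a small Jordan curve in $\D\setminus F$ surrounding $0$ whose image under $h_\infty$ has hyperbolic diameter less than $\eps_g$. For large $k$, the corresponding curve in $W$ separates $p_k$ from another point of $E$, and its image under $g$ has diameter less than $\eps_g$. This contradicts Lemma~\ref{lem:short}. So (b) implies (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
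An $s$-regular set is $s$-thick, so Theorem~\ref{thm:main} applies if $s>1$. Let $s\le1$, and let $X$ have large systole. Then every holomorphic map $W\to X$ extends across $E$, and so is not an Ahlfors islands map. For $s<1$, this is Theorem~\ref{thm:thin}(a) with an exponent between $s$ and $1$. For $s=1$, it follows from Lemma~\ref{lem:uniflift} and from Lemma~\ref{lem:micro} applied to the sets $E_{p,r}$.
\end{proof}

\section{A uniformly perfect example}\label{sec:example}

We show that a map which is singular on a very thin real Cantor set must respect reflection in the real line, whatever the target. The domain in Theorem~\ref{thm:example} does not have this symmetry.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Write $\Can:=\Can_\lambda$ and $D:=D(0,2)$. The boundary of $W$ is the union of a self-similar Cantor set and a circle, so it is uniformly perfect. Suppose that $g\colon W\to X$ is an Ahlfors islands map.

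\step{Differentials with imaginary periods.}
Let $m$ be the midpoint of one of the $2^n$ intervals of generation $n\ge1$ of $\Can$. The annulus $\lambda^n<|z-m|<\lambda^{n-1}/2$ lies in $W$. So its core circle has hyperbolic length at most $2\pi^2/\log(1/(2\lambda))<1$ in $W$. These circles generate $H_1(D\setminus\Can)$. The primitive closed geodesics of $X$ of length less than $1$ are simple and pairwise disjoint \cite[Chapter~4]{Bu}. Hence the image of $H_1(D\setminus\Can;\R)$ under $g$ is isotropic for the intersection form, and lies in a Lagrangian subspace $L\subset H_1(X;\R)$.

By Riemann's bilinear relations, integration is an isomorphism from the space of holomorphic differentials on $X$ to $\operatorname{Hom}_\R(L,\C)$. As $X$ has genus at least two, there are linearly independent holomorphic differentials $\omega_1,\omega_2$ whose periods on $L$ are purely imaginary. Write $g^*\omega_j=f_j\,dz$ and $f_j^*(z):=\overline{f_j(\bar z)}$. The core circles are symmetric about $\R$, so $f_j\,dz$ and $f_j^*\,dz$ have the same periods on them. Thus
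\[ f_j-f_j^*=F_j'\qquad\text{on } D\setminus\Can, \]
for some holomorphic function $F_j$.

By the Schwarz lemma, $|F_j'(z)|\le C/\dist(z,\Can)$. So $F_j$ has bounded oscillation on each circle $|z-m|=\lambda^n$. These $2^n$ circles therefore contribute $O((2\lambda)^n)$ to Cauchy's formula at a fixed point. It follows that $F:=(F_1,F_2)$ extends holomorphically to $D$.

\step{The map $F$ is constant.}
Let $\bar X$ be the conjugate surface of $X$. The map
\[ G\colon D\setminus\Can\to X\times\bar X,\qquad G(z):=(g(z),g(\bar z)), \]
is holomorphic, and has no limit at any point of $\Can$. The closed holomorphic forms $\vartheta_j:=\omega_j(x)-\overline{\omega_j(y)}$ on $X\times\bar X$ satisfy $G^*\vartheta_j=dF_j$. Since $\omega_1/\omega_2$ is not constant, $\vartheta_1\wedge\vartheta_2$ is not identically zero. Let $\Sigma$ be the union of those irreducible components of its zero set to which both $\vartheta_1$ and $\vartheta_2$ restrict trivially. This is a compact set, possibly empty.

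Let $\Theta$ be a $\C^2$-valued primitive of $(\vartheta_1,\vartheta_2)$ near a point $q$. Every analytic curve on which $\Theta$ is constant lies in $\Sigma$, and $\Theta$ is locally constant on $\Sigma$. So the fibre of $\Theta$ through $q$ agrees near $q$ with $\Sigma\cup\{q\}$. Now let $Q$ be either $\Sigma$ or a single point outside $\Sigma$. The local primitives that vanish on $Q$ fit together to give a primitive $\Theta$ on a neighbourhood of $Q$, whose zero set is exactly $Q$.

Suppose that $Q$ contains a cluster value of $G$ at a point $e\in\Can$. Let $N$ be any sufficiently small neighbourhood of $Q$, and set $\mu:=\min_{\partial N}|\Theta|>0$. Choose a disc $B$ about $e$ on which $F$ oscillates by less than $\mu/2$. Choose $z_0\in B\setminus\Can$ with $G(z_0)\in N$ and $|\Theta(G(z_0))|<\mu/2$. Along a path in $B\setminus\Can$ that starts at $z_0$, the function $\Theta\circ G-F$ is constant for as long as $G$ stays in $N$. So $G$ never reaches $\partial N$. Therefore
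\begin{equation}\label{eq:trap}
 G(B\setminus\Can)\subset N,\qquad\text{and}\qquad \Theta\circ G-F\ \text{ is constant on } B\setminus\Can.
\end{equation}

If $Q$ is a single point, then \eqref{eq:trap} shows that $G$ has a limit at $e$, which is impossible. So all cluster values of $G$, at all points of $\Can$, lie in $\Sigma$. We now apply \eqref{eq:trap} with $Q=\Sigma$. Since $\Theta\circ G$ tends to zero at every point of $B\cap\Can$, the map $F$ is constant on $B\cap\Can$. By the identity theorem, it is constant on $D$.

\step{Conclusion.}
We have shown that $f_1=f_1^*$ on $D\setminus\Can$. By analytic continuation, this holds wherever both sides are defined. The function $f_1^*$ is holomorphic near the closed disc $|z-10i|\le1$, so $f_1$ is bounded near its boundary. A simple island $I$ over a Jordan domain $V$ satisfies
\[ \int_I|f_1|^2\,dA=\frac i2\int_V\omega_1\wedge\overline{\omega_1}>0. \]
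So, given finitely many Jordan domains, a small enough boundary neighbourhood at a point of the circle contains no simple island over any of them. This is a contradiction.
\end{proof}

\section{Proof of Lemma \ref{lem:bumps}}\label{sec:bumps}

We use two classical facts; see \cite[Chapter~III]{G}. The first is Frostman's lemma. The second is that, if a compactly supported measure in the plane satisfies $|\mu|(D(z,t))\le Mt^{1+\alpha}$ for all discs, then its Cauchy transform is $\alpha$-H\"older with constant at most $CM$.

\begin{proof}[Proof of Lemma~\ref{lem:bumps}]
Let $\mathcal{M}$ be the Banach space of $(0,1)$-forms $T$ on $Y$ with measure coefficients for which
\[ \|T\|:=\sup_{z,t}\ t^{-1-\alpha}\,|T|(B(z,t))<\infty. \]
If $T\in\mathcal{M}$ annihilates all holomorphic differentials, then $T=\bar\partial w$ for some $w$, by Serre duality. Locally $w$ differs from a Cauchy transform by a holomorphic function, so it is $\alpha$-H\"older. If $w$ is normalized to have mean zero, then $\|w\|_{C^\alpha(Y)}\le C\|T\|$ by the closed graph theorem.

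Let $H$ be a finite-dimensional space of meromorphic differentials on $Y$. There is a Frostman measure on $E$ whose support is infinite and avoids their poles, and no nonzero element of $H$ vanishes on this support. Hence every linear functional on $H$ is represented by some $T\in\mathcal{M}$ that is supported in $E$, away from the poles. This has two consequences.

First, let $H$ be the space of holomorphic differentials. Any bounded $(0,1)$-form $\xi$ can be corrected by a form supported in $E$ so that it annihilates $H$. Hence there is $w$ with
\begin{equation}\label{eq:dbar}
 \bar\partial w=\xi\ \text{ in } W\qquad\text{and}\qquad \|w\|_{C^\alpha(Y)}\le C\sup|\xi|.
\end{equation}

Second, let $p\in W$ and $q\in Y\setminus\{p\}$, and let $H$ consist of the differentials with at most simple poles at $p$ and $q$. Choose $T$ that annihilates the holomorphic differentials but not all of $H$. Then $T=\bar\partial f$ with $f\in\A$, and Stokes' theorem shows that $f(p)\ne f(q)$. In the same way, a double pole at $p$ gives $f\in\A$ with $df(p)\ne0$. By compactness, for each $t>0$ there are finitely many $f_j\in\A$ and a constant $c>0$ such that
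\begin{equation}\label{eq:separate}
 \max_j|f_j(p)-f_j(q)|\ge c\,|p-q|\qquad\text{whenever } \rho(p)\ge t \text{ and } q\in Y.
\end{equation}

\step{A Cauchy transform at a small scale.}
Let $M\ge1$, and suppose that $\rho(p)\le r$ and $|q-p|\le Mr$. In this step $r$ is small in terms of $M$, and constants may depend on $M$. The set $E\cap B(p,2r)$ has $(1+\alpha)$-content at least $cr^{1+\alpha}$. If $c_1>0$ is a small constant, then removing $B(p,c_1r)$ and $B(q,c_1r)$ leaves at least half of this. Cover what remains by a bounded number of closed balls of radius $c_1r/100$. One of them contains a compact set $F\subset E$ of content at least $cr^{1+\alpha}$, at distance at least $c_1r$ from both $p$ and $q$.

By Frostman's lemma, $F$ carries a probability measure $\mu$ with $\mu(B(z,t))\le C(t/r)^{1+\alpha}$. On $B(p,r_*)$, define
\[ \kappa_0(z):=r\int\frac{d\mu(x)}{\zeta_p(z)-\zeta_p(x)}. \]
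The arguments of $\zeta_p(p)-\zeta_p(x)$ and $\zeta_p(q)-\zeta_p(x)$ vary little for $x\in F$. Hence
\begin{equation}\label{eq:kappa}
 |\kappa_0(p)|\ge c\qquad\text{and}\qquad |\kappa_0(p)-\kappa_0(q)|\ge c\,|p-q|/r.
\end{equation}

Let $\chi$ be a cut-off function with bounded gradient that is supported in $B(p,r_*)$ and equals $1$ on $B(p,r_*/2)$. Then $|\kappa_0\bar\partial\chi|\le Cr$. Let $w$ solve \eqref{eq:dbar} for this form, and set $\kappa:=\chi\kappa_0-w\in\A$. Since $\|w\|_{C^\alpha(Y)}\le Cr$ and $Y$ has diameter at most $1$, the H\"older estimate for Cauchy transforms gives
\[ \|\kappa\|_{z,r}\le C(1+|z-p|/r)^{-1}\qquad\text{for all } z\in Y. \]
For small $r$, the first inequality of \eqref{eq:kappa} persists for $\kappa$. If $r=\rho(p)$, then $w$ is holomorphic in $B(p,r)$, and so $|w(p)-w(q)|\le C|p-q|$. In this case the second inequality persists as well.

\step{Conclusion.}
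To prove (a) for small $r$, take $q=p$, $M=1$ and $u:=(\kappa/\kappa(p))^6$. For all other $r$, take $u\equiv1$.

To prove (b), let $r:=\rho(p)$, and let $u_0$ be the bump from (a). It suffices to find $f\in\A$ with $\sup_z\|f\|_{z,r}\le C$ and $|f(p)-f(q)|\ge c\min(1,|p-q|/r)$, since a bounded multiple of $u_0\cdot(f-f(q))$ then has the required properties. Fix $M$, independent of $p$, such that $|u_0|\le1/2$ outside $B(p,Mr)$. If $|p-q|\ge Mr$, we take $f=u_0$. If $|p-q|<Mr$ and $r$ is small in terms of $M$, we take $f=\kappa$. In the remaining case $r$ is bounded below, and we use \eqref{eq:separate}.

Finally, (c) follows from (b) by letting $q\to p$ and applying the Arzel\`a--Ascoli theorem.
\end{proof}

\end{document}
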